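\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dom}{dom}

\title[Uniform linear embeddings: a short proof and a correction]{Uniform linear embeddings of graphons:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a diagonally increasing graphon with finitely many values and well-separated boundaries. A uniform linear embedding of $w$ is an injection of $[0,1]$ into $\R$ under which $w$ becomes a non-increasing function of distance. Chuangpishit, Ghandehari and Janssen stated that, outside one exceptional case, two conditions characterize the existence of such an embedding. We show that this is false as stated: a three-valued graphon of Denjoy type satisfies both conditions and has no embedding. What is missing is a third condition, the absence of wandering intervals. We give a short, self-contained proof that the three conditions together are necessary and sufficient, with no exceptional case. The embedding is given by a single formula.
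\end{abstract}

\maketitle

\section{Introduction}

Many models of large networks place the vertices in a metric space and make a link more likely when its ends are close. In the simplest of these models the link probability depends on distance alone, and dense clusters arise only because the vertices are unevenly spread. A model may be of this kind without appearing so, because its coordinates are badly chosen. We are concerned with recognizing this situation in dimension one.

A \emph{graphon} is a symmetric measurable function $w:[0,1]^2\to[0,1]$; see \cite{Lovasz} for the role of graphons as limits of dense graphs. The random graph $G(n,w)$ has $n$ independent uniform points of $[0,1]$ as vertices, and joins each pair $x,y$ independently with probability $w(x,y)$. The next two definitions come from \cite{CGHJK} and \cite{CGJ}, respectively.

\begin{definition}
A graphon $w$ is \emph{diagonally increasing} if $w(x,z)\le w(x,y)$ and $w(x,z)\le w(y,z)$ whenever $x\le y\le z$.
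\end{definition}

\begin{definition}\label{def:uniform}
A \emph{uniform linear embedding} of $w$ is a measurable injection $\pi:[0,1]\to\R$ for which there is a non-increasing function $f:[0,\infty)\to[0,1]$ with $w(x,y)=f(|\pi(x)-\pi(y)|)$ for all $x,y$.
\end{definition}

The main theorem of Chuangpishit, Ghandehari and Janssen \cite{CGJ} concerns finite-valued $w$ with well-separated boundaries. It asserts that, outside one exceptional case, an embedding exists exactly when Conditions (1) and (2) of Theorem~\ref{thm:main} below hold. (We refer throughout to the arXiv version of \cite{CGJ}.) One part of the proof is deferred to the thesis \cite{thesis}, and we know of no other proof. Janssen and Zhang \cite{JZ} solved the analogous problem for finite matrices, which does not cover continuous boundaries.

\emph{The theorem of \cite{CGJ} cannot be proved as stated, because its sufficiency half is false} (Proposition~\ref{prop:counter}). In this paper we prove its necessity half in full, including the exceptional case. We prove its sufficiency half under one more condition, which is itself necessary. Thus we obtain the statement of \cite{CGJ} for every $w$ for which it is true.

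The proof rests on monotone solutions of a system of Abel equations, which we call Abel functions. Given one that is strictly increasing, both the embedding and all the conditions can be read off at once. Moreover, Abel functions can be added. To construct an embedding, it is therefore enough to find for each interval some Abel function that is not constant on it. This replaces the piece-by-piece construction of \cite{CGJ} and its case distinctions.

Several ideas are borrowed. From \cite{CGJ} we take the language of legal compositions, the identity \eqref{eq:limit} for one-sided limits with its consequence for jumps, and the idea of applying Condition (1) to the gaps between constrained points. Lemma~\ref{lem:monotone} is a continuous analogue of Roberts' theorem on the uniqueness of the ordering of a unit interval graph \cite{Roberts}; versions of it appear in \cite{CGJ,thesis,JZ}. Simultaneous Abel equations are a classical subject, see for example \cite{Zdun}. Abel functions are essentially distribution functions of invariant measures, which were studied under hypotheses resembling Condition (1) by Sacksteder \cite{Sacksteder} and Levitt \cite{Levitt}. The supremum in Lemma~\ref{lem:sup} imitates Poincar\'e's semiconjugacy for circle maps, and the counterexample adapts Denjoy's construction \cite{Denjoy}. No result from these papers is used in our proofs.

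\section{Notation and main result}

Throughout, $w$ is a diagonally increasing graphon with values $\alpha_1>\dots>\alpha_N$, where $N\ge2$, and the indices $i,j$ range over $1,\dots,N-1$. We work under the standing hypotheses of \cite{CGJ}.

\begin{assumption}\label{ass:w}
The graphon $w$ equals $\alpha_1$ on the diagonal, and it has \emph{boundaries} $\ell_i,r_i:[0,1]\to[0,1]$ such that
\begin{equation}\label{eq:boundary}
w(x,y)\ge\alpha_i\iff \ell_i(x)\le y\le r_i(x).
\end{equation}
Moreover, $w$ is \emph{well-separated}. This means that the restrictions
\[
r_i^*=r_i|_{[0,\ell_i(1)]}\quad\text{and}\quad \ell_i^*=\ell_i|_{[r_i(0),1]}
\]
are continuous, and that there is $\epsilon>0$ with $r_i^*(x)\ge x+\epsilon$, and $r_j^*(x)\ge r_i^*(x)+\epsilon$ for $i<j$, wherever both sides are defined.
\end{assumption}

For such $w$, the embeddings in \cite{CGJ} are taken in \emph{threshold form}: there are numbers $0<d_1<\dots<d_{N-1}$ with
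\begin{equation}\label{eq:threshold}
w(x,y)\ge\alpha_i\iff|\pi(x)-\pi(y)|\le d_i .
\end{equation}
This is a special case of Definition~\ref{def:uniform}. Our necessity proof starts from the general form and our sufficiency proof produces the threshold form, so the results hold for either definition.

\begin{definition}
A \emph{legal composition} is a composition $\phi=f_1\circ\dots\circ f_k$ of functions $r_i^*$ and $\ell_i^*$ whose domain is nonempty. Given numbers $d_1,\dots,d_{N-1}$, the \emph{displacement} $\delta(\phi)$ is the sum of $d_i$ for each factor $r_i^*$ and $-d_i$ for each factor $\ell_i^*$. The \emph{orbit} of a point $x$ is
\[
O(x)=\{\phi(x):\ \phi\text{ is legal and }x\in\dom\phi\}.
\]
The points of $P=O(0)$ and $Q=O(1)$ are the \emph{constrained points} of $w$.
\end{definition}

We admit the empty composition, which is the identity on $[0,1]$. This changes neither $P$ and $Q$ nor the conditions below, since $\ell_1^*\circ r_1^*$ fixes $0$, $r_1^*\circ\ell_1^*$ fixes $1$, and both have displacement $0$. Our use of the word ``orbit'' differs from that in \cite{CGJ}.

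\begin{definition}
An interval $J\subseteq[0,1]$ of positive length is \emph{wandering} if there are legal compositions $\phi_1,\phi_2,\dots$, each defined on all of $J$, such that the intervals $\phi_1(J),\phi_2(J),\dots$ are pairwise disjoint.
\end{definition}

\begin{theorem}\label{thm:main}
Let $w$ satisfy Assumption~\ref{ass:w}. Then $w$ has a uniform linear embedding if and only if the following three conditions hold.
\begin{itemize}
\item[(1)] Every legal composition with a fixed point is the identity on its domain.
\item[(2)] There are numbers $0<d_1<\dots<d_{N-1}$ with the following properties.
\begin{itemize}
\item[(2a)] If $\phi,\psi$ are legal and $\phi(0)<\psi(0)$, then $\delta(\phi)<\delta(\psi)$.
\item[(2b)] If $P\cap Q=\emptyset$, then there is $a\ge0$ such that $\delta(\psi)<a<d_i-\delta(\phi)$ whenever $\phi,\psi$ are legal, $0\in\dom\psi$, $1\in\dom\phi$ and $\phi(1)<r_i^*(0)$.
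\end{itemize}
\item[(3)] There is no wandering interval.
\end{itemize}
In fact, Conditions {\rm(1)}, {\rm(2a)} and {\rm(3)} are already sufficient.
\end{theorem}

The statement in \cite{CGJ} omits Condition (3), and excludes the case where $P=Q$, $r_1(0)>\ell_{N-1}(1)$ and $r_{N-1}(0)>\ell_1(1)$. The exclusion is thus unnecessary. Condition (3), on the other hand, cannot be dropped.

\begin{proposition}\label{prop:counter}
There is a three-valued graphon satisfying Assumption~\ref{ass:w}, with $P\cap Q=\emptyset$, which satisfies Conditions {\rm(1)} and {\rm(2)} but has no uniform linear embedding.
\end{proposition}

In two important cases the original statement holds unchanged, and can even be shortened.

\begin{corollary}\label{cor:cases}
Let $w$ satisfy Assumption~\ref{ass:w}. If $P$ is finite or dense in $[0,1]$, then $w$ has a uniform linear embedding if and only if Conditions {\rm(1)} and {\rm(2)} hold. When $P$ is finite, {\rm(1)} alone is sufficient. When $P$ is dense, {\rm(2a)} alone is sufficient.
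\end{corollary}

\section{Properties of legal compositions and Abel functions}

We first record what Assumption~\ref{ass:w} says about the boundaries. By \eqref{eq:boundary} and the symmetry of $w$,
\[
y\le r_i(x)\iff \ell_i(y)\le x .
\]
It follows that $r_i$ and $\ell_i$ are non-decreasing, that $r_i=1$ on $[\ell_i(1),1]$ and $\ell_i=0$ on $[0,r_i(0)]$, and that $r_i\circ\ell_i\circ r_i=r_i$ and $\ell_i\circ r_i\circ\ell_i=\ell_i$. By continuity, each of $r_i^*$ and $\ell_i^*$ maps onto the domain of the other. Hence
\[
r_i^*:[0,\ell_i(1)]\to[r_i(0),1]\text{ is an increasing homeomorphism with inverse }\ell_i^* .
\]
So a legal composition is an increasing homeomorphism between closed intervals, and its inverse is legal. The orbits are therefore countable sets which partition $[0,1]$, and $x$ and $\phi(x)$ always lie in the same orbit.

Well-separatedness and $w(0,1)=\alpha_N$ give $0<r_1(0)<\dots<r_{N-1}(0)<1$. Also, from any starting point, finitely many applications of $r_1$ lead to $1$, and finitely many applications of $\ell_1$ lead to $0$.

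\begin{definition}
An \emph{Abel function} is a non-decreasing function $h:[0,1]\to\R$ such that, for each $i$, the difference $h(r_i^*(x))-h(x)$ is constant on $\dom r_i^*$.
\end{definition}

Both halves of Theorem~\ref{thm:main} will follow from the next proposition.

\begin{proposition}\label{prop:abel}
A strictly increasing Abel function $h$ is a uniform linear embedding in threshold form. If such a function exists, then Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} hold.
\end{proposition}

\begin{proof}
We may assume that $h(0)=0$. Put $d_i=h(r_i(0))$. Then $0<d_1<\dots<d_{N-1}$ and $h(r_i^*(x))=h(x)+d_i$. Hence, for every legal $\phi$ and every $x\in\dom\phi$,
\begin{equation}\label{eq:shift}
h(\phi(x))=h(x)+\delta(\phi).
\end{equation}

Being strictly increasing, $h$ is a measurable injection. To check \eqref{eq:threshold}, let $x\le y$. If $x\le\ell_i(1)$, then $y\le r_i(x)$ is equivalent to $h(y)\le h(x)+d_i$. If $x>\ell_i(1)$, then both inequalities hold, since $r_i(x)=1$ and $h(y)\le h(1)=h(\ell_i(1))+d_i$.

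(1) If $\phi$ has a fixed point, then $\delta(\phi)=0$ by \eqref{eq:shift}. So $h\circ\phi=h$ on $\dom\phi$, and $\phi$ is the identity there.

(2a) This holds because $\delta(\phi)=h(\phi(0))$.

(2b) Take $a=h(1)$. Since $P\cap Q=\emptyset$, we have $\psi(0)<1$, and so $\delta(\psi)<a$. Moreover, $a+\delta(\phi)=h(\phi(1))<h(r_i(0))=d_i$.

(3) Let $x<y$ be points of a wandering interval. By \eqref{eq:shift}, $h$ increases by the same amount $h(y)-h(x)>0$ on each of the infinitely many disjoint intervals $[\phi_n(x),\phi_n(y)]$. This is impossible, as its total increase is $h(1)$.
\end{proof}

\section{Necessity; from an embedding to an Abel function}

In this section we turn a given embedding into a strictly increasing Abel function. We use repeatedly that, since $f$ is non-increasing, every embedding $\pi$ satisfies
\begin{equation}\label{eq:compare}
w(x,y)>w(x',y')\ \Longrightarrow\ |\pi(x)-\pi(y)|<|\pi(x')-\pi(y')| .
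\end{equation}

\begin{lemma}\label{lem:monotone}
If $w$ has a uniform linear embedding, then it has a strictly increasing one.
\end{lemma}

\begin{proof}
Let $\pi$ be an embedding. Call a pair $(x,y)$ \emph{far} if $x<y$ and $w(x,y)<\alpha_1$, and call the sign of $\pi(y)-\pi(x)$ its sign. If $(x,y)$ is far, then so is $(x,r_1(y))$. These two pairs have the same sign, because $|\pi(r_1(y))-\pi(y)|<|\pi(y)-\pi(x)|$ by \eqref{eq:compare}. In the same way, $(\ell_1(x),y)$ is far and has the same sign. Finitely many such moves lead to $(0,1)$, so all far pairs have the same sign. Replacing $\pi$ by $-\pi$ if necessary, we assume that it is positive.

Now let $x<z$. If $x<\ell_1(1)$, put $y=r_1(z)$. Then $y>r_1(x)$, so $(x,y)$ is far, while $w(z,y)=\alpha_1$. By \eqref{eq:compare}, $\pi(y)-\pi(z)<\pi(y)-\pi(x)$, that is, $\pi(x)<\pi(z)$. If $z>r_1(0)$, put $y=\ell_1(x)$. Then $(y,z)$ is far and $w(y,x)=\alpha_1$, which again gives $\pi(x)<\pi(z)$. Thus $\pi(x)<\pi(z)$ unless $\ell_1(1)\le x<z\le r_1(0)$.

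We are done unless $T=[\ell_1(1),r_1(0)]$ is an interval of positive length. In that case, redefine $\pi$ on $T$ as the increasing affine map onto the segment between the two distinct values $\pi(\ell_1(1))$ and $\pi(r_1(0))$. The new function is strictly increasing. Every pair involving a point of $T$ has $w$-value $\alpha_1=f(0)$, and its new distance is at most the old distance of some pair involving an endpoint of $T$. Hence the new function is still an embedding, with the same $f$.
\end{proof}

The right limits of an increasing embedding satisfy the Abel equations, except at the endpoints $\ell_i(1)$. We repair this by deleting finitely many jumps. Doing so may change the thresholds, but Condition (2) leaves us free to choose them.

\begin{lemma}\label{lem:jumps}
If $w$ has a strictly increasing uniform linear embedding $\pi$, then it has a strictly increasing Abel function.
\end{lemma}

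\begin{proof}
Write $\pi^+(x)$ for the right limit of $\pi$ at $x\in[0,1)$, and let
\[
c_i=\sup\{|\pi(x)-\pi(y)|:\ w(x,y)\ge\alpha_i\}<\infty .
\]
For $x<z<z'<\ell_i(1)$ we have $w(z,r_i(z))\ge\alpha_i>w(z,r_i(z'))$. So \eqref{eq:compare} gives
\[
\pi(r_i(z))-\pi(z)\le c_i\le\pi(r_i(z'))-\pi(z).
\]
Letting $z$ and $z'$ decrease to $x$, we obtain
\begin{equation}\label{eq:limit}
\pi^+(r_i^*(x))=\pi^+(x)+c_i\qquad\text{for }0\le x<\ell_i(1).
\end{equation}
Let $\mu$ be the finite Borel measure on $(0,1)$ with $\mu((x,y])=\pi^+(y)-\pi^+(x)$. It is positive on every nonempty open interval, since $\pi$ is strictly increasing. By \eqref{eq:limit},
\begin{equation}\label{eq:invariant}
\mu(r_i^*(A))=\mu(A)\qquad\text{for every Borel set }A\subseteq(0,\ell_i(1)).
\end{equation}

We claim that only finitely many atoms of $\mu$ lie in $Q$. Let $q\in Q\cap(0,1)$, and follow a legal composition from $1$ to $q$, one factor at a time. Immediately after its last visit to $\{0,1\}$, this walk is at one of the points $r_i(0)$, $\ell_i(1)$. Each later step joins two points $x$ and $r_j^*(x)$ of $(0,1)$, and these have equal mass by \eqref{eq:invariant}. So $\mu(\{q\})$ takes at most $2(N-1)$ values as $q$ varies. Since $\mu$ is finite, each positive value is taken only finitely often. This proves the claim.

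Now define
\[
h(x)=\mu\big((0,x]\setminus Q\big)\qquad\text{for }0\le x\le1 .
\]
By the claim, every interval $(x,y)$ contains an open interval in which the countable set $Q$ has measure zero. Hence $h$ is strictly increasing. Finally, let $x\in\dom r_i^*$. The set $(0,x]\setminus Q$ lies in $(0,\ell_i(1))$, because $\ell_i(1)\in Q$, and $r_i^*$ maps it onto $(r_i(0),r_i^*(x)]\setminus Q$. So \eqref{eq:invariant} gives $h(r_i^*(x))-h(r_i(0))=h(x)$, and $h$ is an Abel function.
\end{proof}

Lemma~\ref{lem:monotone}, Lemma~\ref{lem:jumps} and Proposition~\ref{prop:abel} together show that the conditions of Theorem~\ref{thm:main} are necessary.

\section{Sufficiency; a formula for the embedding}

\subsection{Two kinds of Abel functions}

The first kind comes from a finite orbit $O$. Put
\[
h_O(x)=\frac{|O\cap[0,x]|}{|O|}.
\]
The function $r_i^*$ maps $O\cap[0,x]$ bijectively onto $O\cap[r_i(0),r_i^*(x)]$. So the difference $h_O(r_i^*(x))-h_O(x)$ equals $|O\cap[0,r_i(0))|/|O|$, which does not depend on $x$. Thus $h_O$ is an Abel function, and $h_O(x)<h_O(y)$ whenever $(x,y)$ meets $O$.

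The second kind comes from the displacement.

\begin{lemma}\label{lem:sup}
Suppose that Condition {\rm(2a)} holds. Then
\[
h_0(x)=\sup\{\delta(\phi):\ \phi\text{ is legal and }\phi(0)\le x\}
\]
is an Abel function, and $h_0(x)<h_0(y)$ whenever $(x,y)$ contains two points of $P$.
\end{lemma}

\begin{proof}
The function $h_0$ is non-decreasing, with values in $[0,\infty]$. Let $x\in\dom r_i^*$. If $\phi(0)\le x$, then $r_i^*\circ\phi(0)\le r_i^*(x)$. This shows that $h_0(r_i^*(x))\ge h_0(x)+d_i$. Conversely, let $\phi(0)\le r_i^*(x)$. If $\phi(0)\ge r_i(0)$, then $\ell_i^*\circ\phi(0)\le x$, so $\delta(\phi)-d_i\le h_0(x)$. If $\phi(0)<r_i(0)$, then $\delta(\phi)<d_i\le h_0(x)+d_i$ by (2a). Therefore
\[
h_0(r_i^*(x))=h_0(x)+d_i .
\]
By (2a), $h_0\le d_1$ on $[0,r_1(0))$. Every other point is brought into this interval by finitely many applications of $\ell_1^*$, so $h_0$ is finite everywhere.

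Finally, if $x<\phi(0)<\psi(0)<y$, then (2a) gives $h_0(x)\le\delta(\phi)<\delta(\psi)\le h_0(y)$.
\end{proof}

The function $h_0$ takes care of the intervals in which $P$ is plentiful. The next lemma supplies finite orbits in all other intervals.

\begin{lemma}\label{lem:finite}
Let $u(x)=\sup(P\cap[0,x])$, and suppose that Condition {\rm(1)} holds.
\begin{itemize}
\item[(i)] The function $u$ is injective on each orbit.
\item[(ii)] If Condition {\rm(3)} also holds, then $O(x)$ is finite whenever $u(x)<x$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for every legal $\phi$ and every $x\in\dom\phi$,
\begin{equation}\label{eq:u}
[u(x),x]\subseteq\dom\phi\qquad\text{and}\qquad\phi(u(x))=u(\phi(x)).
\end{equation}
By induction on the number of factors, it is enough to treat $\phi=r_i^*$ and $\phi=\ell_i^*$. Let $p$ be the left endpoint of $\dom\phi$. Then $\{p,\phi(p)\}=\{0,r_i(0)\}\subseteq P$. So the sets $P\cap[p,x]$ and $P\cap[\phi(p),\phi(x)]$ have suprema $u(x)$ and $u(\phi(x))$. The increasing homeomorphism $\phi$ maps the first set onto the second, and \eqref{eq:u} follows.

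(i) If $u(\phi(x))=u(x)$, then $\phi$ fixes $u(x)$ by \eqref{eq:u}. Condition (1) then gives $\phi(x)=x$.

(ii) For $y\in O(x)$, let $J_y=(u(y),y]$. By \eqref{eq:u}, each $J_y$ is the image of $J_x$ under a legal composition. The function $u$ has the constant value $u(y)$ on $J_y$, so these intervals are pairwise disjoint by (i). Since $J_x$ is not wandering, $O(x)$ is finite.
\end{proof}

\subsection{The conditions of Theorem~\ref{thm:main} are sufficient}

\begin{proof}[Proof of sufficiency]
Assume (1), (2a) and (3). Let $q_1,q_2,\dots$ be the list, possibly finite or empty, of the rational points of $[0,1]$ whose orbits are finite. Define
\begin{equation}\label{eq:formula}
\pi=h_0+\sum_n2^{-n}\,h_{O(q_n)} .
\end{equation}
This is a convergent sum of Abel functions, and hence an Abel function. Let $x<y$. If $(x,y)$ contains two points of $P$, then $h_0(x)<h_0(y)$. Otherwise $(x,y)$ contains an open interval disjoint from $P$. A rational point $q$ of that interval has $u(q)<q$, so it is one of the $q_n$ by Lemma~\ref{lem:finite}(ii), and $h_{O(q)}(x)<h_{O(q)}(y)$. In both cases $\pi(x)<\pi(y)$. By Proposition~\ref{prop:abel}, $\pi$ is a uniform linear embedding.
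\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Necessity is part of Theorem~\ref{thm:main}. If $P$ is dense and (2a) holds, then $h_0$ is strictly increasing by Lemma~\ref{lem:sup}. If $P$ is finite and (1) holds, then $u$ takes its values in $P$, so every orbit is finite by Lemma~\ref{lem:finite}(i). The series in \eqref{eq:formula}, without the term $h_0$, is then strictly increasing. In both cases Proposition~\ref{prop:abel} applies.
\end{proof}

\subsection{Condition (3) cannot be omitted: an example}

We start from the translations by $1$ and $\sqrt2$ on a segment, and enlarge each point of one coset into an interval.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $d_1=1$, $d_2=\sqrt2$, $L=10/3$ and $G=\Z+\sqrt2\,\Z$. The cosets $G$, $\frac12+G$ and $L+G$ are distinct. Enumerate the infinite set $C=(\frac12+G)\cap[0,L]$ as $c_1,c_2,\dots$, without repetition. For $t\in[0,L]$, put
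\[
I_t=\Big[\frac t{2L}+\sum_{c_n<t}2^{-n-1},\ \ \frac t{2L}+\sum_{c_n\le t}2^{-n-1}\Big].
\]
These are the values of a strictly increasing function with its jumps filled in. So they partition $[0,1]$ and are ordered like their indices. The interval $I_t$ has positive length if $t\in C$, and is a single point otherwise. In particular, $I_0=\{0\}$ and $I_L=\{1\}$.

For $0\le t\le L-d_i$, we have $t\in C$ exactly when $t+d_i\in C$. So we can let $r_i^*$ map $I_t$ onto $I_{t+d_i}$ by the increasing affine bijection. Then $r_i^*$ is an increasing bijection from a closed interval starting at $0$ onto a closed interval ending at $1$, and hence a homeomorphism. Extend it by the value $1$ to a function $r_i$ on $[0,1]$. For $x\le y$, set
\[
w(x,y)=w(y,x)=
\begin{cases}
1&\text{if }y\le r_1(x),\\
1/2&\text{if }r_1(x)<y\le r_2(x),\\
0&\text{if }y>r_2(x).
\end{cases}
\]
This is a diagonally increasing graphon with upper boundaries $r_1$ and $r_2$. We have $x<r_1^*(x)$ and $r_1^*(x)<r_2^*(x)$ wherever these are defined, so $w$ is well-separated by compactness. Thus Assumption~\ref{ass:w} holds.

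The domain of a legal composition $\phi$ is a union of intervals $I_t$, and $\phi$ maps each of them onto $I_{t+\delta(\phi)}$ by the increasing affine bijection. If $\phi$ has a fixed point, then $\delta(\phi)=0$, so $\phi$ is the identity on its domain. This is Condition (1).

Next, $\{\phi(0)\}=I_{\delta(\phi)}$ and $\{\phi(1)\}=I_{L+\delta(\phi)}$ whenever these points are defined. The first equality gives (2a). Since $\delta(\phi)\in G$ and $L\notin G$, the two equalities show that $P\cap Q=\emptyset$. They also show that $\delta(\psi)<L$ whenever $0\in\dom\psi$, and that $L+\delta(\phi)<d_i$ whenever $\phi(1)<r_i^*(0)$. So (2b) holds with $a=L$.

Finally, define a map $R$ on $[0,1+\sqrt2)\subset[0,L]$ by $R(t)=t+1$ for $t<\sqrt2$, and $R(t)=t-\sqrt2$ otherwise. This is an irrational rotation of a circle of length $1+\sqrt2$, so the points $R^n(\frac12)$, $n\ge0$, are distinct. One of $r_1^*$ and $\ell_2^*$ maps $I_t$ onto $I_{R(t)}$. Hence $I_{1/2}$ is a wandering interval, and by the necessity part of Theorem~\ref{thm:main}, $w$ has no uniform linear embedding.
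\end{proof}

\begin{remark}
The example locates the gap in \cite[Section~5.3]{CGJ}. There the embedding is defined on $P\cup Q$, extended to the closure by limits, and then interpolated across the complementary intervals. The result is strictly increasing only if the two ends of each such interval have received different values. In the example, the points $R^n(0)$ accumulate at $\frac12$ from both sides. So both ends of $I_{1/2}$ are limits of points of $P$, and both receive the value $\frac12$.
\end{remark}

\end{document}
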